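# A short proof of Dai's criterion for spectra of Cantor measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai proved that a maximal orthogonal set of exponentials for the Cantor measure $\mu_{q,b}$ is complete if a certain level difference is bounded on its labelling tree. We give a short, self-contained proof. Compactness supplies one frequency through each vertex whose Fourier tail is bounded below, and Bessel's inequality for step functions then gives completeness. The same method gives short proofs of Dai's non-spectrality and rescaling theorems.

## 1. Introduction

### The theorem

Let $q\ge2$ and $b/q\ge2$ be integers, and let $\Sigma=\{0,\dots,q-1\}$. The Cantor measure $\mu=\mu_{q,b}$ is the equal-weight self-similar measure of the maps $x\mapsto x/b+l/q$, $l\in\Sigma$. A set $\Lambda\subset\mathbb R$ is *orthogonal* if the functions $e_\lambda(x)=e^{-2\pi i\lambda x}$, $\lambda\in\Lambda$, are orthogonal in $L^2(\mu)$. It is a *spectrum* if they are also complete.

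A *tree mapping* $\tau$ assigns to each word $v=v_1\cdots v_n\in\Sigma^n$, $n\ge1$, a label $\tau(v)\in\{-1,0,\dots,b-2\}$, with $\tau(v)\equiv v_n\pmod q$ and $\tau(0^n)=0$. A *path* is an infinite word $\omega\in\Sigma^{\mathbb N}$, and its *digit* at level $k$ is $d_k=\tau(\omega_1\cdots\omega_k)$. The path *terminates* if $d_k=0$ for all large $k$. In that case it ends in $0^\infty$, and its *frequency* is
$$\lambda=\sum_{k\ge1}d_kb^{k-1}.$$
Let $\Lambda(\tau)$ be the set of these frequencies. The mapping $\tau$ is *maximal* if a terminating path passes through every word.

Call level $k$ of a terminating path *charged* if $d_k\neq0$, or if the next nonzero digit after level $k$ exists and is not divisible by $q$. The *cost* of the path after level $n$ is the number of charged levels $k>n$. If the nonzero digits after level $n_0=n$ occur at $n_1<\dots<n_p$, this cost equals
$$p+\sum_{s:\ q\,\nmid\, d_{n_s}}(n_s-n_{s-1}-1),$$
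which is Dai's level difference. For $v\in\Sigma^n$, let $\mathcal D_{\tau,v}$ be the least cost after level $n$ of a terminating path through $v$. Put $\mathcal D_\tau=\sup_v\mathcal D_{\tau,v}$.

**Theorem A** (Dai [3, Theorem 2.4]). *If $\tau$ is a maximal tree mapping and $\mathcal D_\tau<\infty$, then $\Lambda(\tau)$ is a spectrum of $\mu_{q,b}$.*

### Previous work

Jorgensen and Pedersen [8] found the first spectrum of $\mu_{2,4}$. Dutkay, Han and Sun [6] described the maximal orthogonal sets of that measure by labelled trees. Dai, He and Lai [4] showed that the maximal orthogonal sets of $\mu_{q,b}$ containing $0$ are exactly the sets $\Lambda(\tau)$ with $\tau$ maximal. Both [6] and [4] give sufficient conditions for completeness. After Theorem A, tree criteria were obtained for Moran measures [5, 10] and for self-affine measures [1, 2].

I know of no simpler proof of Theorem A in the literature than Dai's. It uses the Jorgensen–Pedersen criterion, which requires
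$$Q(\xi)=\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2\equiv1,$$
and it has five further ingredients:

1. the analyticity of $Q$, used to restrict $\xi$ to a set bounded away from $0$;
2. a digit-by-digit lower bound for $|\widehat\mu(\xi+\lambda)|$, which uses that the factors of $\widehat\mu$ have simple zeros;
3. a quadrature-filter identity for the finite products;
4. a decay estimate along the non-terminating paths $v0^\infty$;
5. an $\varepsilon$-argument by contradiction with two truncation levels.

### What is new

The contribution is the proof, which makes two simplifications.

- **The lower bound becomes a compactness statement.** We split the product for $\widehat\mu$ only at digits that are nonzero multiples of $q$. Each piece dominates a value of $|\widehat\mu|$ on one fixed compact set free of zeros. No estimate near a zero is needed.
- **Completeness is checked one level at a time.** At level $n$ we use only $q^n$ frequencies, one through each word, and test them on step functions. This removes the function $Q$ and items 1, 4 and 5, and replaces item 3 by a dimension count. Non-terminating paths play no role.

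Several ideas are borrowed. Proving completeness through a lower frame bound on step functions is the method of Dutkay, Haussermann and Lai [7]. They apply it to increasing unions of sumsets, a structure that we do not need. Keeping rescaled frequencies away from the zeros of $\widehat\mu$ goes back to Strichartz [9]. The choice of path in Lemma 2 is Dai's. A splitting of digit strings at the analogous levels appears in the hypothesis of Chen and Ai [2, Theorem 1.2]. No result from any of these papers is used below.

Section 2 is the whole proof of Theorem A. Section 3 proves the two companion theorems of [3].

## 2. Proof of Theorem A

### Orthogonality

The measure $\mu$ is the law of
$$X=\sum_{k\ge1}\frac{\epsilon_k}{qb^{k-1}},$$
where the $\epsilon_k$ are independent and uniform on $\Sigma$. Hence
$$\widehat\mu(\xi)=\mathbb E\,e^{-2\pi i\xi X}=\prod_{k\ge1}m(\xi/b^{k-1}),\qquad m(\xi)=\frac1q\sum_{l=0}^{q-1}e^{-2\pi il\xi/q}.\tag{1}$$
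The function $m$ has period $q$, satisfies $|m|\le1$, and vanishes exactly on $\mathbb Z\setminus q\mathbb Z$. The function $\widehat\mu$ is continuous. The tails $\widehat\mu(\xi/b^n)$ of the product tend to $1$, so $\widehat\mu$ vanishes only where a factor does. In particular, all its zeros are nonzero integers.

Since $b>q$, the value of $X$ determines all the $\epsilon_k$. We may therefore regard $L^2(\mu)$ as the space of square-integrable functions of $(\epsilon_k)_{k\ge1}$. Let $V_n$ be the subspace of functions of $\epsilon_1,\dots,\epsilon_n$. Then $\dim V_n=q^n$, and $\bigcup_nV_n$ is dense. Let $X_n$ be the $n$-th partial sum of $X$, and put $e_{\lambda,n}=e^{-2\pi i\lambda X_n}$, a unit vector of $V_n$.

**Lemma 1.** *Suppose two terminating paths $\omega,\omega'$, with frequencies $\lambda,\lambda'$, first differ at level $k$. Then $e_\lambda\perp e_{\lambda'}$, and $e_{\lambda,n}\perp e_{\lambda',n}$ for every $n\ge k$.*

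*Proof.* The two inner products are the product (1) at $\xi=\lambda-\lambda'$ and its $n$-th partial product. The $k$-th factor vanishes, because $(\lambda-\lambda')/b^{k-1}$ is an integer congruent to $\omega_k-\omega'_k\not\equiv0\pmod q$. ∎

### One good frequency through each word

Put $D=\mathcal D_\tau$. For a terminating path write $\lambda_k=\sum_{l\le k}d_lb^{l-1}$. Call $k$ a *cut* if $d_k$ is a nonzero multiple of $q$. All digits satisfy $|d_k|\le b-2$, and $d_k\ge2$ at a cut. Therefore
$$\frac{|\lambda_k|}{b^k}\le\frac{b-2}{b-1}<1-\frac1b\quad\text{for all }k,\qquad\qquad\frac{\lambda_k}{b^k}\ge\frac1b\quad\text{if $k$ is a cut.}\tag{2}$$

The cuts divide the levels after $n$ into *blocks* $(i,j]$, where $i$ is $n$ or a later cut, and $j$ is the first cut after $i$. The last block has $j=\infty$, and there we read $\lambda_{j-1}$ as $\lambda$.

If $i<k<j$ and $d_k\ne0$, then all the levels $i+1,\dots,k$ are charged. So when the cost after level $n$ is at most $D$, we have $d_k=0$ for $i+D<k<j$. Cuts are charged too. Hence, for such a path,
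$$\text{there are at most $D+1$ blocks after level $n$, and each has }|\lambda_{j-1}|\le b^{i+D}.\tag{3}$$

The set
$$F=\{\xi\in\mathbb R:\ |\xi|\le b^D,\ \operatorname{dist}(\xi,\mathbb Z\setminus\{0\})\ge1/b\}$$
is compact and contains no zero of $\widehat\mu$. Thus $c=\min_F|\widehat\mu|$ lies in $(0,1]$.

**Lemma 2.** *Through every $v\in\Sigma^n$ there is a terminating path whose frequency satisfies $|\widehat\mu(\lambda/b^n)|\ge c^{D+2}$.*

*Proof.* Append zeros to $v$ until a nonzero digit appears. If none ever does, take the path $v0^\infty$. Otherwise we have reached a cut, and we continue along a terminating path of cost at most $D$ after that cut. In either case there are at most $D+2$ blocks after level $n$. Since
$$\widehat\mu(\lambda/b^n)=\prod_{k>n}m(\lambda/b^{k-1}),$$
it suffices to show that the product over each block has modulus at least $c$.

Fix a block $(i,j]$ and put $\xi=\lambda_{j-1}/b^i$. If $j$ is finite, it is a cut, so $\lambda\equiv\lambda_{j-1}\pmod{qb^{j-1}}$. If $j=\infty$, then $\lambda=\lambda_{j-1}$. As $m$ has period $q$ and $|m|\le1$,
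$$\prod_{i<k\le j}|m(\lambda/b^{k-1})|=\prod_{i<k\le j}|m(\lambda_{j-1}/b^{k-1})|\ge|\widehat\mu(\xi)|.$$

It remains to check that $\xi\in F$. For the first block, our choice of path gives $\xi=\lambda_n/b^n$, so $|\xi|\le1-1/b$ by (2). For every other block, $|\xi|\le b^D$ by (3). Moreover $i$ is then a cut, so by (2) the number $\xi$ is congruent modulo $1$ to $\lambda_i/b^i\in[1/b,\,1-1/b]$. ∎

### Completeness

The variable $X-X_n$ is independent of $\epsilon_1,\dots,\epsilon_n$ and has the law of $X/b^n$. Hence
$$\langle e_\lambda,g\rangle=\widehat\mu(\lambda/b^n)\,\langle e_{\lambda,n},g\rangle\qquad(g\in V_n).\tag{4}$$

Fix $n$. Choose one path through each word of $\Sigma^n$ by Lemma 2, and let $S\subset\Lambda(\tau)$ be the set of their frequencies. By Lemma 1, the $q^n$ vectors $e_{\lambda,n}$, $\lambda\in S$, are orthonormal, so they form an orthonormal basis of $V_n$.

Let $P$ be the orthogonal projection onto the closed span of $\{e_\lambda:\lambda\in\Lambda(\tau)\}$. This family is orthonormal by Lemma 1. For $g\in V_n$, Bessel's inequality and (4) give
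$$\|Pg\|^2\ \ge\ \sum_{\lambda\in S}|\langle e_\lambda,g\rangle|^2\ \ge\ c^{2D+4}\sum_{\lambda\in S}|\langle e_{\lambda,n},g\rangle|^2\ =\ c^{2D+4}\|g\|^2.$$
The constant does not depend on $n$. By density, $\|Pg\|\ge c^{D+2}\|g\|$ for every $g\in L^2(\mu)$. So $P$ has trivial kernel, and $\Lambda(\tau)$ is a spectrum. This proves Theorem A. ∎

## 3. The companion theorems

### Non-spectrality

Let $N(n)$ be the least number, possibly infinite, of nonzero digits after level $n$ on a path $v0^\infty$ with $v\in\Sigma^n$ and $v_n\ne0$. Put
$$\rho=\max\Big\{|m(x)|:\ \frac1b\le x\le\frac{b-2}{b-1}\Big\}<1,$$
with the convention $\rho^\infty=0$.

**Theorem B** (Dai [3, Theorems 2.5 and 4.1]). *Let $\tau$ be a maximal tree mapping. If $\sum_n\rho^{2N(n)}<\infty$, then $\Lambda(\tau)$ is not a spectrum. In particular, it is not a spectrum if there is $\varepsilon>0$ such that $\mathcal D_{\tau,v}\ge\varepsilon n$ for all $n$ and all $v\in\Sigma^n$ with $v_n\ne0$.*

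The constant used in [3, Theorem 4.1] is the maximum of $|m|$ over a larger set, so Theorem B contains that statement.

*Proof.* For $n\ge1$, let $\Lambda_n$ be the set of frequencies of terminating paths whose last nonzero letter is $\omega_n$. Put $\Lambda_0=\{0\}$. These sets partition $\Lambda(\tau)$.

Let $\lambda\in\Lambda_n$ with $n\ge1$. All its digits after level $n$ are multiples of $q$, and there are at least $N(n)$ cuts $k>n$. At each of them, periodicity and (2) give
$$|m(\lambda/b^k)|=|m(\lambda_k/b^k)|\le\rho.$$
Hence $|\widehat\mu(\lambda/b^n)|\le\rho^{N(n)}$. The vectors $e_{\lambda,n}$, $\lambda\in\Lambda_n$, are orthonormal by Lemma 1, so (4) yields
$$\sum_{\lambda\in\Lambda_n}|\langle e_\lambda,g\rangle|^2\le\rho^{2N(n)}\|g\|^2\qquad(g\in V_n).$$

Choose $M\ge1$ with $\sum_{n\ge M}\rho^{2N(n)}<1$. The set $\bigcup_{n<M}\Lambda_n$ has at most $q^{M-1}<\dim V_M$ elements, so some nonzero $g\in V_M$ is orthogonal to all the corresponding exponentials. Since $g\in V_n$ for all $n\ge M$, we get
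$$\sum_{\lambda\in\Lambda(\tau)}|\langle e_\lambda,g\rangle|^2<\|g\|^2.$$
Thus Parseval's identity fails.

For the last assertion, the cost after level $n$ of a terminating path $v0^\infty$ is its number of nonzero digits after that level. So the hypothesis gives $N(n)\ge\varepsilon n$, and the series converges. ∎

### Rescaling

The second assertion below is [3, Theorem 2.6].

**Theorem C.** *Let $\tau$ be a maximal tree mapping with $D=\mathcal D_\tau<\infty$, and let $K$ be an integer coprime to $b$. Then $K\Lambda(\tau)$ is contained in a spectrum. Consequently, it is a spectrum if and only if it is a maximal orthogonal set.*

*Proof.* The $b^k$ sums $\sum_{l\le k}d_lb^{l-1}$ with digits in $\{-1,\dots,b-2\}$ are distinct modulo $b^k$. They are therefore exactly the integers of the interval $\frac{b^k-1}{b-1}[-1,b-2]$. So every integer $x$ has a unique finite expansion in these digits, and it has at most $k$ digits if $|x|\le b^{k-1}$. Its first $k$ digits depend only on $x$ modulo $b^k$.

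*The rescaled tree.* For $v\in\Sigma^n$, take the frequency $\lambda$ of a terminating path through $v$. The first $n$ digits $d'_1,\dots,d'_n$ of $K\lambda$ depend only on $v$. Let $v'\in\Sigma^n$ be the word of their residues modulo $q$.

If $v,w\in\Sigma^n$ first differ at level $k$, then
$$v'_k-w'_k\equiv K(v_k-w_k)\not\equiv0\pmod q.$$
So $v\mapsto v'$ is a bijection of each $\Sigma^n$, and it respects prefixes. Setting $\kappa(v')=d'_n$ defines a tree mapping for which $K\lambda$ is the frequency of a terminating path through $v'$. Thus $\kappa$ is maximal and $K\Lambda(\tau)\subset\Lambda(\kappa)$.

*Its cost.* Choose an integer $L$ with $|K|\le b^{L-1}$. Given $v\in\Sigma^n$, take a path through $v$ of cost at most $D$ after level $n$, with frequency $\lambda$. Let $(i,j]$ be one of its blocks. By (3), $K\lambda_{j-1}$ has at most $i+D+L$ digits. Hence the digits of $K\lambda$ vanish at the levels $k$ with $i+D+L<k<j$.

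None of these levels is charged for $K\lambda$. This is clear if $j=\infty$. If $i+D+L<j<\infty$, the $j$-th digit of $K\lambda$ is congruent to $Kd_j$ modulo $b$, so it is a nonzero multiple of $q$.

Each of the at most $D+1$ blocks therefore contains at most $D+L+1$ levels charged for $K\lambda$. It follows that
$$\mathcal D_\kappa\le(D+1)(D+L+1).$$
By Theorem A, $\Lambda(\kappa)$ is a spectrum. If $K\Lambda(\tau)$ is a maximal orthogonal set, it must equal $\Lambda(\kappa)$. Conversely, every spectrum is a maximal orthogonal set. ∎
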